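# Disk leaves of holomorphic foliations: a volume growth gap and the three-dimensional case

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X$ be a compact connected complex manifold of dimension $n\ge2$. Let $\mathcal F$ be a holomorphic foliation by curves with finite singular set $E$, and put $X^*=X\setminus E$. We assume that $\mathcal F$ is *Brody hyperbolic*: no nonconstant entire curve, even one meeting $E$, is tangent to $\mathcal F$.

Each leaf $L_z$ then has a Poincaré metric of curvature $-1$. Write $\operatorname{inj}(z)$ for its injectivity radius at $z$. Write $\operatorname{Vol}(z,R)$ for the area of the ball of radius $R$ about $z$ in $L_z$, so that $\operatorname{Vol}(z,R)\le\pi e^R$. Fix a smooth function $\psi:X^*\to[1,\infty)$ equal to $\log(1/|x|)$ in coordinates near each singular point.

A singular point is *nondegenerate* if its eigenvalues are nonzero. It is *hyperbolic* if moreover their pairwise ratios are not real. We call it *generic* if it is hyperbolic and linearizable and its eigenvalues are linearly independent over $\mathbb Q$.

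A *minimal set* is the closure $Y\subset X$ of a minimal nonempty closed saturated subset $Y^*$ of $X^*$. An *identical cycle* is a loop in a leaf that has trivial holonomy in $X$ but is not null-homotopic in the leaf. Let $\mathcal A$ be the union of the leaves without identical cycles.

### Previous results

Anosov conjectured that all but countably many leaves of a generic foliation of $\mathbb P^2$ are disks. This is known near the Jouanolou foliations, by Alvarez–Deroin [AD] in degree two and by a preprint of Gehlawat [Ge] in every degree. Firsova [Fi] proved an analogue on Stein manifolds. For general foliations of compact manifolds, the best criterion I know is the following.

**Theorem (Sibony–Wold [SW, Theorem 1.1]).** *Let $n=2$. Suppose that the singular points are hyperbolic and that no leaf is compact. If $\operatorname{inj}(z_j)\to\infty$ for a sequence $z_j\to z\in X^*$, then all but countably many leaves of some minimal set are disks.*

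Their hypothesis is written $\rho(z_j)\to1$, which is equivalent by [SW, Proposition 2.2]. They reach the same conclusion if the covering map of some leaf is injective on horodisks based at a set of positive measure [SW, Theorem 5.2]. For $n\ge3$ they need an extra assumption: no directed harmonic current is supported on leaves that all have holonomy [SW, Remark 4.2].

### New results

We weaken the hypothesis from isometric copies of large hyperbolic balls to balls with the same exponential order of area. We also enlarge the conclusion on surfaces, and we remove the holonomy assumption for generic foliations of $\mathbb P^3$.

**Theorem A.** *Assume one of the following.*

- **(H1)** *$\operatorname{inj}(z_j)\to\infty$ for a sequence $z_j\to z\in X^*$. The singular points are arbitrary.*
- **(H2)** *The singular points are nondegenerate, and there are $z_j\in X^*$ and $R_j\to\infty$ with*
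$$\log\operatorname{Vol}(z_j,R_j)=(1-o(1))R_j,\qquad \log\psi(z_j)=o(R_j).$$

*Then $\mathcal A$ is closed in $X^*$ and contains $Y^*$ for some minimal set $Y$. Under (H1) it contains the whole closure of $L_z$ in $X^*$. Moreover:*

1. *In every dimension, the holonomy cover of each leaf in $\mathcal A$ is a disk.*
2. *If $n=2$, all but countably many leaves in $\mathcal A$ are disks. If the singular points are hyperbolic, $Y$ meets $E$, and $Y$ is neither a curve nor $X$, then every leaf of $Y$ is a disk or a topological annulus.*
3. *Let $X$ be a projective threefold. Suppose that the singular points are generic and that $\mathcal F$ has no invariant algebraic surface and no nonzero directed positive closed current. Then the disk leaves form a residual subset of $Y$.*

For nondegenerate singularities, (H1) implies (H2): take $R_j=\min(j,\operatorname{inj}(z_j))$. Condition (H2) also allows $z_j$ to tend to $E$.

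**Corollary B.** *For Lebesgue almost every foliation of degree $d\ge2$ on $\mathbb P^2$ or $\mathbb P^3$, exactly one of the following holds.*

- *Disk leaves are residual in some minimal set.*
- *The conclusions of Theorem C hold with $K=X^*$.*

Thus a single leaf with critical exponent at most $1/2$ forces the first alternative. So does a single leaf whose injective horodisks are based at a set of Hausdorff dimension one.

Theorem A rests on three results.

**Theorem C (growth gap).** *Suppose the singular points are nondegenerate. Let $K$ be a closed saturated subset of $X^*$ disjoint from $\mathcal A$. There are $C,\varepsilon>0$ such that*
$$\operatorname{Vol}(z,R)\le C\,\psi(z)\,e^{(1-\varepsilon)R}\qquad(z\in K,\ R>0).$$
*For every leaf $\mathbb D/\Gamma$ in $K$, the critical exponent of $\Gamma$ is at least $\frac12+\varepsilon$. The base points of the horodisks that inject into the leaf form a set of Hausdorff dimension at most $1-\varepsilon$.*

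**Theorem D (pseudoconcavity).** *Let $Z$ be a complex surface, not necessarily compact, with a holomorphic foliation. Let $Y\subset Z$ be a compact minimal set whose singular points are hyperbolic and which supports no nonzero directed positive closed current. Then $Y$ has a neighbourhood $U$ such that $U\setminus Y$ carries a smooth strictly plurisubharmonic function tending to $+\infty$ at $Y$.*

Deroin, Dupont and Kleptsyn [DDK1] proved this when $Z$ is compact Kähler and $Y$ is *thin*, for example of measure zero. Theorem D removes thinness from their theorem that the complement of the limit set is a modification of a Stein space.

**Theorem E (algebraicity).** *Let $X$ be a projective threefold and let the singular points be generic. Let $Y$ be a minimal set supporting no nonzero directed positive closed current. Suppose that, on some local transversal $\Sigma$, a nonempty open subset of $Y\cap\Sigma$ lies in a proper analytic subset. Then $Y$ lies in an invariant algebraic surface.*

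Anosov's conjecture itself is not proved here. In dimension $n\ge4$, the disk conclusion concerns holonomy covers only.

Theorem C is related to results on confined and stationary random subgroups [GL, CGYZ]. Here the injectivity radius can be unbounded near $E$, and we control this with a Margulis-type function.

## 2. The Poincaré metric and identical cycles

Near each $p\in E$ fix a vector field $V$ generating $\mathcal F$. Choose a smooth Hermitian metric $g$ on the tangent line bundle of $\mathcal F$ with $|V|_g=1$ near $E$. Define $\xi$ by $|\cdot|_P=e^{-\xi}|\cdot|_g$, where $P$ denotes the Poincaré metric. By Brody's lemma, the holomorphic maps $\mathbb D\to X$ tangent to $\mathcal F$ are uniformly Lipschitz for the Poincaré metric of $\mathbb D$.

**Lemma 2.1.**

(a) *The function $\xi$ is bounded below, and it is bounded above on compact subsets of $X^*$.*

(b) *There is a compact $K_0\subset X^*$ such that $\Delta_P\xi=-1$ off $K_0$ and $|\Delta_P\xi|\le C$ on $K_0$. Every leaf meets $K_0$.*

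(c) *If the singular points are nondegenerate, then $\xi=\log\psi+O(1)$ and $|\nabla\xi|_P\le C$.*

*Proof.* (a) The flows of finitely many local generators exist for a uniform complex time. The Schwarz lemma gives $|\cdot|_P\le C|\cdot|_g$. Brody's bound gives the reverse inequality on compact subsets of $X^*$.

(b) If $K_g$ is the leafwise curvature of $g$, then $\Delta_P\xi=-1-e^{2\xi}K_g$, and $K_g=0$ near $E$. If a leaf missed $K_0$, the mean of $\xi$ on a circle of radius $R$ in its universal cover would be $\xi(0)-2\log\cosh(R/2)$. This contradicts (a).

(c) Near $p$ we have $|V(x)|\asymp|x|$. The flow from $x$ therefore exists for complex times of modulus less than $c\psi(x)$. Hence $e^\xi\ge c'\psi$.

For the converse, let $f:\mathbb D\to L_x$ be a covering with $f(0)=x$. There is a fixed $r>0$ such that, for $x$ close to $p$, the map $F(\zeta)=f(r\zeta)$ takes values in the unit coordinate ball. Write $F'=u\,V(F)$ with $u$ holomorphic. Then $|u(0)|=2re^{\xi(x)}$.

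After a unitary change of coordinates, $|F_i(0)|=|x|/\sqrt n$ for every $i$. The Riesz representation of the negative subharmonic function $\log|F_i|$ gives
$$\int_{|\zeta|<1/2}|F_i'/F_i|\le C\log(1/|F_i(0)|).$$
Since $|u|\le C\sum_i|F_i'/F_i|$, the mean value inequality yields $|u(0)|\le C\psi(x)$.

Finally, $|d\psi|_g$ is bounded along leaves, so $\log\psi$ is leafwise Lipschitz for the Poincaré metric. Thus $\xi$ has bounded oscillation on unit Poincaré disks. Its Laplacian is bounded, and the interior gradient estimate finishes the proof. ∎

**Lemma 2.2.** *If $z\in X^*\setminus\mathcal A$, there is $\ell$ such that every point near $z$ is the base point of an identical cycle of Poincaré length at most $\ell$.*

*Proof.* Let $\gamma$ be a piecewise smooth identical cycle based at $z$. It lifts to leafwise loops $\gamma_{z'}$ based at nearby points $z'$. These have trivial holonomy and, by Lemma 2.1(a), bounded Poincaré speed. We must show that they are not null-homotopic.

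Suppose that $\gamma_{z_j}$ is null-homotopic for a sequence $z_j\to z$. Take coverings $f_j:\mathbb D\to L_{z_j}$ with $f_j(0)=z_j$. The loops lift to closed loops $c_j$ based at $0$. Along a subsequence, $c_j\to c$ and $f_j\to f$, with $f\circ c=\gamma$. In particular $f$ is nonconstant.

Suppose $f(\zeta_0)=p\in E$. Take a small closed disk $B$ about $\zeta_0$ with $p\notin f(\partial B)$. On $B$ we have $f_j'=u_jV(f_j)$ with $u_j$ holomorphic. The $u_j$ converge uniformly on $\partial B$, hence on $B$. So $f'=uV(f)$ with $u$ holomorphic, and uniqueness for this differential equation gives $f\equiv p$, which is impossible.

Thus $f$ avoids $E$ and maps $\mathbb D$ into $L_z$. Then $\gamma$ is null-homotopic, a contradiction. ∎

It follows that $\mathcal A$ is closed in $X^*$, and that (H1) implies $z\in\mathcal A$. Since every leaf meets $K_0$, Zorn's lemma shows that every nonempty closed saturated subset of $X^*$ contains a minimal one.

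We also use the following fact. *A minimal set $Y$ is either a compact curve or transversally perfect*, meaning that it has no isolated point on any transversal. Indeed, the leaf of an isolated point is open in $Y^*$, so it equals $Y^*$. Its closure is then a curve by the Remmert–Stein theorem.

## 3. Proof of Theorem C

By Lemma 2.2 and compactness, $\operatorname{inj}\le\ell$ on $K\cap K_0$ for some $\ell$. Fix $z\in K$ and a covering $f:\mathbb D\to L_z$ with $f(0)=z$. Its deck group $\Gamma$ is nontrivial. We regard $\xi$ as a function on $\mathbb D$ and use the Poincaré metric throughout. No constant below depends on $z$.

For $\gamma\in\Gamma\setminus\{1\}$, let $s_\gamma$ be the signed distance to the bisector of $0$ and $\gamma(0)$, positive on the side of $0$. Put $s=\min_\gamma s_\gamma$, which is locally a finite minimum. The Dirichlet domain is $\mathcal D=\{s>0\}$. For $y\in\mathcal D$, the map $f$ is injective on the ball of radius $s(y)$ about $y$. Hence
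$$s\le\ell\quad\text{on }f^{-1}(K_0).\tag{3.1}$$

Let $H(s)=\frac2\pi\arctan e^s$. Each $H(s_\gamma)$ is harmonic, and
$$q(s):=\frac{H'(s)}{H(s)}\ge\frac1{1+e^{2s}}.$$
For $a>0$ put $\Psi_\gamma=H(s_\gamma)^{1/4}e^{a\xi}$. By Lemma 2.1(c),
$$\frac{\Delta\Psi_\gamma}{\Psi_\gamma}=\Delta\log\Psi_\gamma+|\nabla\log\Psi_\gamma|^2\le-\frac{q(s_\gamma)^2}{8}+a\Delta\xi+2a^2C^2 .$$

Choose $a\le1/2$ so small that the right side is at most $-\varepsilon:=-a/2$ in both of the following cases:

- off $f^{-1}(K_0)$, where $\Delta\xi=-1$;
- where $s_\gamma\le\ell+1$, so that $q(s_\gamma)$ is bounded below.

By (3.1), the function $\Psi=H(s)^{1/4}e^{a\xi}$ is locally a minimum of finitely many supersolutions of $\Delta+\varepsilon$. Hence $\Delta\Psi\le-\varepsilon\Psi$ in the sense of distributions.

Let $\overline\Psi(R)$ be the mean of $\Psi$ on the circle of radius $R$ about $0$. It is locally Lipschitz and nonincreasing. For almost every $R$, Green's formula gives
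$$\sinh R\;\overline\Psi{}'(R)\le-\varepsilon\int_0^R\overline\Psi(r)\sinh r\,dr\le-\varepsilon\,\overline\Psi(R)(\cosh R-1).$$
Therefore $\overline\Psi(R)\le\Psi(0)\cosh(R/2)^{-2\varepsilon}$.

Now $\Psi(0)\le C\psi(z)$, and $\Psi\ge c>0$ on $\{s\ge-1\}$. In geodesic polar coordinates this gives
$$\big|\{\theta:\ s(R,\theta)\ge-1\}\big|\le C\psi(z)e^{-\varepsilon R}.\tag{3.2}$$
Since $\operatorname{Vol}(z,R)$ is the area of $\mathcal D\cap B(0,R)$, integrating (3.2) proves the volume bound.

*Critical exponent.* Use the test functions $e^{-b\operatorname{dist}(z,\cdot)}$ with $2b>1-\varepsilon$. They show that the bottom $\lambda_0$ of the spectrum of $L_z$ is at most $(1-\varepsilon)^2/4$. By the Elstrodt–Patterson–Sullivan formula [Su], $\lambda_0=1/4$ if the critical exponent $\delta$ is at most $1/2$, and $\lambda_0=\delta(1-\delta)$ otherwise. Hence
$$\delta\ge\tfrac12+\tfrac12\sqrt{2\varepsilon-\varepsilon^2}\ge\tfrac12+\varepsilon .$$

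*Horodisks.* Let $\Lambda_0$ be the set of endpoints of the rays from $0$ that stay in $\mathcal D$. Its $e^{-R}$-neighbourhood lies in the set in (3.2). So $\dim\Lambda_0\le1-\varepsilon$. The same holds for the analogous set $\Lambda_o$ with any centre $o\in\mathbb D$.

Suppose $f$ is injective on a horodisk $B$ based at $\zeta$, and let $o\in B$. If $y$ is on the ray from $o$ to $\zeta$, the closed ball about $y$ through $o$ lies in $B$. It therefore contains no other point of $\Gamma o$. Thus $\zeta\in\Lambda_o$. Letting $o$ range over a countable dense set proves the last claim. ∎

## 4. Proof of Theorem D

We follow the scheme of Brunella [Br2] and [DDK1]: first make the normal bundle $N$ positive along the leaves, then glue local functions.

Positivity of $N$ against harmonic currents is known without singular points [DK] and on compact projective surfaces [N2, DDK1]. We need a proof that works on a germ of surface along $Y$. Ours is modelled on the formula "entropy = dimension × exponent" of Ledrappier and [DDK2]. In the gluing we use the transverse Poincaré metric of the complement of $Y$, which makes thinness unnecessary.

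Shrink $Z$ so that its singular set $E$ is finite and contained in $Y$. By Poincaré's theorem, near $p\in E$ the foliation is given by
$$V=\lambda_1x_1\partial_1+\lambda_2x_2\partial_2,\qquad\omega=\lambda_1x_1\,dx_2-\lambda_2x_2\,dx_1 .$$
Choose $g$ and $\psi$ as before. **In this section, gradients, divergences and Laplacians are leafwise and refer to $g$.**

Give $N$ a smooth metric equal to $|\omega|$ near $E$. In a flow box $(z,t)$ with plaques $t=\text{const}$, put $\eta=\log|\partial_t|_N$. The curvature $\Theta=-i\partial\bar\partial\eta$, the field $w=\nabla\eta$ and the function $k=-\operatorname{div}w$ do not depend on the box. Near $E$, the function $\eta$ is real-affine in the flow time. So $w$ is bounded on $Y^*$, and $k$ vanishes near $E$.

Let $\mathcal C$ be the compact convex set of positive $(1,1)$-currents $T$ of mass one that are supported on $Y$ and satisfy $T\wedge\omega=0$ for all local forms $\omega$ defining the foliation. Such a $T$ is *harmonic* if $\partial\bar\partial T=0$.

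**Proposition 4.1.** *Every harmonic $T\in\mathcal C$ satisfies $\langle T,\Theta\rangle>0$.*

We use the following known facts.

- In a flow box, $T=\int\tau(z,t)\,[\mathbb D\times\{t\}]\,d\nu(t)$ with $\tau(\cdot,t)$ positive and harmonic. The product $\tau\nu$ is unique [FS].
- The ratio $r^{-2}\|T\|(B(p,r))$ is nondecreasing in $r$. Its limit at $0$ is the Lelong number, up to a constant [Sk].
- The Lelong number at a hyperbolic singular point is zero if $T$ gives no mass to the two separatrices [N1].
- A positive closed current of finite mass on $Z\setminus E$ extends to a closed current on $Z$ [Sk].

*Proof.* We may assume that $T$ is an extreme point of the set of harmonic elements of $\mathcal C$. On $Y^*$ define
$$dm=\tau\,d\mathrm{area}_g\,d\nu,\qquad v=\nabla\log\tau .$$
We must show that $\int k\,dm>0$.

**Step 1: mass estimates.** Harnack's inequality on flow disks of radius $c\psi$ gives $|v|\le C/\psi$. The second fact above gives $m(j\le\psi\le j+1)\le C$ for all $j$. Hence $\psi^{-2}$ is integrable, and
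$$h:=\int|v|^2\,dm<\infty .$$
Also $h>0$, since otherwise $T$ would be closed.

Let $f$ be a bounded Borel function that is leafwise $C^1$ with bounded gradient and vanishes near $E$. Let $W$ be a smooth leafwise vector field. Integration by parts on plaques gives
$$\int\langle\nabla f,v\rangle\,dm=0,\tag{4.1}$$
$$\int\big(\langle\nabla f,W\rangle+f\operatorname{div}W+f\langle W,v\rangle\big)\,dm=0.\tag{4.2}$$

Choose cutoffs $\chi_R=\chi(\psi/R)\in[0,1]$, equal to $1$ for $\psi\le R$ and to $0$ for $\psi\ge2R$. Then $|\nabla\chi_R|+|\Delta\chi_R|=O(1/R)$.

Suppose $T$ gives mass to a leaf $L$. Its restriction to $L$ is $\tau_L[L]$, with $\tau_L>0$ harmonic. Apply (4.1) to $f=\chi_R\mathbf 1_L\,\tau_L/(1+\tau_L)$. We get
$$\int_L\chi_R\frac{\tau_L|v|^2}{(1+\tau_L)^2}\,dm=O(R^{-2})\,m(\psi\le2R)\longrightarrow0 .$$
So $\tau_L$ is constant and $[L]$ is a closed current, contrary to hypothesis. Thus $T$ charges no leaf, and its Lelong numbers at $E$ vanish. It follows that
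$$m(\psi\le R)=o(R).\tag{4.3}$$

**Step 2: masses of small transverse disks.** Cover $Y^*$ by finitely many open sets $O_i$ of two kinds:

- relatively compact subsets of flow boxes;
- near each singular point, the cone $\{|x_2|<2|x_1|\}$ and the symmetric cone.

In the first cone we use $z=\log x_1$ and $t=x_2x_1^{-\lambda_2/\lambda_1}$, and symmetrically in the second. Take a subordinate partition of unity $(\rho_i)$ that is homogeneous of degree zero near $E$. Its gradients are bounded.

For $x=(z,t)\in O_i\cap Y^*$ put
$$M(z,t,s)=\int_{|t'-t|<e^{-s}}\tau(z,t')\,d\nu(t'),\qquad a_i(x,\sigma)=M(z,t,\sigma+\eta(x)).$$
Thus $a_i(x,\sigma)$ is the transverse mass of a disk about $x$ whose radius, measured by the metric of $N$ at $x$, is $e^{-\sigma}$. In the first cone this is the $x_2$-disk of radius $e^{-\sigma}/|\lambda_1x_1|$, so the choice of logarithm is irrelevant.

Let $R$ be large. We only use points with $\psi(x)\le3R$ and scales $\sigma\in[9R,21R]$. The disk then has radius $O(e^{-3R})$, and in a cone it has radius $O(e^{-3R}|x|)$. Harnack's inequality and the bound on $m(j\le\psi\le j+1)$ give
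$$a_i\le C,\qquad|\nabla M|\le CM/\psi ,$$
where $\nabla M$ is taken with $s$ fixed.

Put $\delta=e^{-R}$. On $O_i\cap O_j$, for $\sigma\in[10R,20R]$,
$$e^{-\delta}a_j(x,\sigma+\delta)\le a_i(x,\sigma)\le e^{\delta}a_j(x,\sigma-\delta).\tag{4.4}$$
Indeed, the holonomy between the two transversals through $x$ fixes $x$ and induces the identity on $N_x$. On our disks it differs from its linear part by a relative error $O(e^{-3R})$. It moves points along plaques by a $g$-distance $O(e^{-3R})$, which changes $\tau$ by a factor $1+O(e^{-3R})$. These estimates are uniform away from $E$ by compactness. On the overlap of two cones they are uniform after a homothety of ratio $1/|x|$, which preserves $V$ and $g$.

**Step 3: averaging over scales.** Put $\varphi_i=\log(a_i+e^{-100R})$. This function is nonincreasing in $\sigma$, and $|\varphi_i|\le CR$. Fix a smooth probability density $\vartheta$ supported in $[10,20]$, and let $\vartheta_R(\sigma)=R^{-1}\vartheta(\sigma/R)$. Define
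$$\Phi_i(x)=\int\vartheta_R\,\varphi_i\,d\sigma,\qquad D_i(x)=\int\vartheta_R'\,\varphi_i\,d\sigma .$$
Then $|\Phi_i|\le CR$ and $0\le D_i\le C$.

Substitute $s=\sigma+\eta$ and differentiate along the plaque. This gives
$$\nabla\Phi_i=v_i-D_iw,\qquad v_i=\int\vartheta_R(s-\eta)\frac{\nabla M}{M+e^{-100R}}\,ds .$$
Since $\|\vartheta_R'\|_1=O(1/R)$ and $\|\vartheta_R''\|_1=O(1/R^2)$, the same computation gives $|\nabla D_i|\le C/R$.

We have $|v_i|\le C/\psi$. Moreover $v_i\to v$ almost everywhere as $R\to\infty$. To see this, fix $z$. For $\nu$-almost every $t$, the Besicovitch differentiation theorem gives $\nabla M/M\to v$ as $s\to\infty$. It also gives $\liminf e^{2s}M>0$, so the term $e^{-100R}$ is negligible at the scales used.

By (4.4) and monotonicity,
$$|\varphi_i(\sigma)-\varphi_j(\sigma)|\le\varphi_j(\sigma-\delta)-\varphi_j(\sigma+\delta)+2\delta .$$
The integral of the right side over $[10R,20R]$ is $O(R\delta)$. Hence $|\Phi_i-\Phi_j|+|D_i-D_j|\le C\delta$ on overlaps.

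Set $\Phi^R=\sum\rho_i\Phi_i$, $D^R=\sum\rho_iD_i$ and $v^R=\sum\rho_iv_i$. Since $\sum\nabla\rho_i=0$, on $\{\psi\le2R\}$ we obtain
$$\nabla\Phi^R=v^R-D^Rw+O(e^{-R}),\quad|\Phi^R|\le CR,\quad0\le D^R\le C,\quad|\nabla D^R|\le C/R .$$

**Step 4: the limit.** Apply (4.1) to $\chi_R\Phi^R$. By (4.3), the cutoff term satisfies
$$\int|\Phi^R|\,|\nabla\chi_R|\,|v|\,dm\le\frac CR\,m(\psi\le2R)=o(1).$$
Dominated convergence gives $\int\chi_R\langle v^R,v\rangle\,dm\to h$. Therefore
$$h=\int\chi_RD^R\langle w,v\rangle\,dm+o(1).$$

Now apply (4.2) with $f=\chi_RD^R$ and $W=w$. Since $|\nabla f|\le C/R$, a second use of (4.3) gives
$$h=\int\chi_RD^Rk\,dm+o(1).$$
Let $D\ge0$ be a weak-star limit in $L^\infty(m)$ of a subsequence of $\chi_RD^R$. Then $h=\int Dk\,dm$.

For $W$ compactly supported in a flow box, (4.2) gives in the limit
$$\int D\operatorname{div}(\tau W)\,d\mathrm{area}_g\,d\nu=0 .$$
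So $D$ is constant on almost every plaque, and $DT$ is harmonic on $Z\setminus E$.

It is also harmonic on $Z$. Indeed, $\int D\,\Delta(\chi_Rf)\,dm=0$ for every smooth $f$ on $Z$, and the terms containing derivatives of $\chi_R$ tend to zero by (4.3).

Since $0\le DT\le CT$ and $T$ is extreme, $D$ is constant. Thus $0<h=D\int k\,dm$, which proves the proposition. ∎

### A metric that is positive along the leaves

By the minimax theorem, with $f$ ranging over smooth real functions,
$$\sup_f\min_{T\in\mathcal C}\langle T,\Theta+i\partial\bar\partial f\rangle=\min_{T\in\mathcal C\text{ harmonic}}\langle T,\Theta\rangle>0 .$$
After changing the metric of $N$, we may therefore assume that $\Theta$ is positive on all of $\mathcal C$. Testing on Dirac currents shows that $\Theta$ is positive along the leaves of $Y$ and positive definite at $E$.

Let $\beta=e^{2\eta}\,i\,dt\wedge d\bar t$. This semipositive form is smooth on $Z$. At points of $Y$, the form $\Theta$ is positive on the kernel of $\beta$. By compactness there is $A$ such that
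$$\Theta+A\beta>0\quad\text{on a neighbourhood of }Y.\tag{4.5}$$

### Gluing

We recall the localization property of the Poincaré metric $\kappa$, taken on each component.

**Lemma 4.2.** *Let $Q$ be an infinite closed subset of a connected Riemann surface $S$, and let $W\subset S$ be a disk about $b\in Q$. As $t\to b$ outside $Q$, we have $\kappa_{S\setminus Q}(t)\to\infty$ and $\kappa_{S\setminus Q}(t)/\kappa_{W\setminus Q}(t)\to1$.*

*Proof.* Compare $S\setminus Q$ with $S$ punctured at $b$ and two other points of $Q$. This gives the first claim. It also shows that the distance $d$ in $S\setminus Q$ from $t$ to the complement of $W$ tends to infinity. The Schwarz lemma gives $\tanh(d/2)\,\kappa_{W\setminus Q}\le\kappa_{S\setminus Q}\le\kappa_{W\setminus Q}$ at $t$. ∎

The set $Y$ supports no closed current, so it is transversally perfect. Cover it by finitely many regular flow boxes and by disjoint linearizing bidisks about the points of $E$. Call these sets $U_i$.

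In a flow box we have $Y=\mathbb D\times Q_i$. Let $\kappa_i|dt|$ be the Poincaré metric of $\mathbb D\setminus Q_i$.

In a bidisk, the function $t=\lambda_1\log x_2-\lambda_2\log x_1$ maps the complement of the axes onto the elliptic curve
$$C_p=\mathbb C/2\pi i(\lambda_1\mathbb Z+\lambda_2\mathbb Z).$$
Its fibres are the local leaves, and each of them accumulates on both axes. So in the bidisk, $Y$ consists of both axes and the preimage of a nonempty perfect set $Q_i\subset C_p$. Let $\kappa_i|dt|$ be the Poincaré metric of $C_p\setminus Q_i$.

In both cases put $u_i=\log\kappa_i(t)-\eta$ on $U_i\setminus Y$. These functions have three properties.

1. *$u_i\to+\infty$ at $Y\cap U_i$.* This follows from Lemma 4.2 and, in a bidisk, from the local bound $u_i\ge-\log|x_1x_2|-C$.

2. *$u_i-u_j\to0$ at every $y\in Y\cap U_i\cap U_j$, for $i\neq j$.* Such a point is regular. Let $W$ be a small transverse disk at $y$. By Lemma 4.2, both metrics are asymptotic at $y$ to $\kappa_{W\setminus Y}$. If $y$ lies on the $x_1$-axis of a bidisk, apply the lemma with $S=\mathbb C$ and coordinate $x_2$. This is legitimate because $x_2\mapsto t$ is a covering $\mathbb C^*\to C_p$. The other axis is symmetric.

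3. *$i\partial\bar\partial u_i=\Theta+\frac14e^{2u_i}\beta$.* This is the curvature equation of $\kappa_i$.

Shrink the $U_i$ slightly, so that the limits in 1 and 2 are uniform. By 1, 3 and (4.5), the forms $i\partial\bar\partial u_i$ are uniformly positive near $Y$.

Choose $\theta_i\in C_c^\infty(U_i)$ with $0\le\theta_i\le1$ and $\max_i\theta_i=1$ near $Y$. For small $\epsilon>0$, each $u_i+\epsilon\theta_i$ is strictly plurisubharmonic near $Y$. Put
$$u(x)=\max_{i:\,x\in U_i}\big(u_i(x)+\epsilon\theta_i(x)\big).$$
Close to $Y$ we have $|u_i-u_j|<\epsilon/2$, so the index $i$ does not realize the maximum near $\partial U_i$. Hence $u$ is continuous and strictly plurisubharmonic there, and it tends to $+\infty$ at $Y$. Richberg's smoothing theorem completes the proof of Theorem D. ∎

## 5. Proof of Theorem E

**Step 1: a surface along $Y^*$.** The set $Y$ is transversally perfect. So the given open piece of $Y\cap\Sigma$ contains a point where the analytic set is a smooth curve.

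Every leaf of $Y$ passes arbitrarily near that point. Transporting by holonomy, we find at each $y\in Y^*$ a smooth germ $Z_y$ of invariant surface containing the germ of $Y$. It is unique, because distinct smooth curve germs in a transversal meet in an isolated point. The germs $Z_y$ are therefore locally compatible and invariant under holonomy.

**Step 2: the singular points.** Let $p\in Y\cap E$. Take coordinates on a polydisk of radius $2$ in which $V=\sum\lambda_ix_i\partial_i$.

Suppose $q\in Y^*$ lies on the $x_1$-axis. The holonomy around $p$ is $\operatorname{diag}(\mu_2,\mu_3)$, where $\mu_j=e^{2\pi i\lambda_j/\lambda_1}$. A smooth invariant curve germ is a graph, say $x_3=\phi(x_2)$, with $\phi(\mu_2x)=\mu_3\phi(x)$. A nonzero Taylor coefficient of order $l$ would give $l\lambda_2-\lambda_3\in\mathbb Z\lambda_1$, which is excluded. So $Z_q$ is a coordinate plane. The same holds on the other axes.

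Next suppose that points $y^j\in Y$ with no zero coordinate tend to $p$. Put
$$r_j=\min_i|\lambda_i|^{-1}\log(1/|y_i^j|)\longrightarrow\infty .$$
We may assume that the minimum is always attained at $i=1$. Flow from $y^j$ for the time $r_j\bar\lambda_1/|\lambda_1|$ along a straight segment. The trajectory stays in the closed unit polydisk. At its endpoint $|x_1|=1$, and for $i=2,3$,
$$\log|x_i|\le-r_j|\lambda_i|\big(1-\cos\arg(\lambda_i/\lambda_1)\big)\longrightarrow-\infty .$$
So points of $Y$ with no zero coordinate accumulate at a point $q$ of the $x_1$-axis. This contradicts the description of $Z_q$. Hence, near $p$, the set $Y$ lies in the union of the coordinate planes.

By perfectness, $Y$ contains points near $p$ that are off the axes. If such a point lies in a coordinate plane $\Pi$, its local leaf accumulates on both axes of $\Pi$. These axes then lie in $Y$, and $Z_q=\Pi$ along them.

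Any two coordinate planes share an axis, so only one plane $\Pi$ occurs. The third axis is not in $Y$, since it would be transversally isolated. Thus $Y\subset\Pi$ near $p$, and we set $Z_p=\Pi$.

**Step 3: algebraicity.** Since $Y$ is compact and connected, the compatible germs $Z_y$, $y\in Y$, glue to a connected smooth invariant surface $Z$ that is closed in a neighbourhood of $Y$. If $Z$ is compact, it is algebraic by Chow's theorem.

Otherwise apply Theorem D to $Y\subset Z$, and restrict $u$ to a relatively compact neighbourhood of $Y$. For a large regular value $c$, the set $Y\cup\{u>c\}$ is open and relatively compact in $Z$, with smooth strictly pseudoconcave boundary.

By Andreotti's theorem [An], if a connected complex manifold contains such a nonempty open set, its field of meromorphic functions has transcendence degree at most its dimension. The Zariski closure of $Z$ is irreducible, and its function field embeds in that of $Z$. So it is a surface. It is invariant because its open subset $Z$ is. ∎

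## 6. Proofs of Theorem A and Corollary B

**Proof of Theorem A.** Under (H1), $z\in\mathcal A$ by Lemma 2.2. Under (H2), $\mathcal A$ is nonempty, since otherwise Theorem C with $K=X^*$ would contradict (H2). Section 2 shows that $\mathcal A$ is closed and contains some $Y^*$. A leaf without identical cycles has a simply connected holonomy cover, which gives assertion 1. In particular, a leaf in $\mathcal A$ without holonomy is a disk.

Fix a countable atlas of flow boxes with transversals. Every holonomy germ of a loop based on these transversals is a germ of one of countably many holonomy maps with connected domains. So the points of a transversal whose leaves have holonomy lie in the fixed sets of countably many maps different from the identity. Each fixed set is a proper analytic subset of its domain.

If $n=2$, these sets are discrete, and the first part of assertion 2 follows. Under the hypotheses of assertion 3, Theorem E shows that each of them is nowhere dense in the trace of $Y$ on the transversal. The leaves with holonomy are then meagre in $Y$, which proves assertion 3.

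It remains to prove the second part of assertion 2. A leaf of $Y$ is noncompact, so its fundamental group is free. This group embeds in $\operatorname{Diff}(\mathbb C,0)$ by holonomy. Suppose it is not cyclic, and hence not solvable.

Nakai's theorem [Na] then gives finitely many real-analytic arcs issuing from $0$ such that, near $0$, each orbit is dense in every one of these arcs and complementary regions that it meets. Consequently, on this transversal, $Y$ either has an interior point or coincides near some point with a smooth real-analytic arc.

In the first case, minimality makes $Y^*$ open, so $Y=X$, which is excluded. In the second case, minimality shows that $Y$ meets every transversal in a smooth real curve.

Take $p\in Y\cap E$, with the notation of Section 4. On a transversal $\{x_1=\text{const}\}$, the set $Y$ is a smooth arc through $0$, invariant under a linear contraction. It is therefore a straight segment. So the image of $Y$ in $C_p$ is a finite union of closed geodesics of direction $\lambda_1$. Using the other axis, they have direction $\lambda_2$. This contradicts $\lambda_1/\lambda_2\notin\mathbb R$. ∎

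**Proof of Corollary B.** We check that the hypotheses hold for almost every foliation.

- The singular points are hyperbolic and linearizable, and there is no invariant algebraic curve [GN]. Then there is no nonzero directed positive closed current [Br1]. Ahlfors' construction shows that the foliation is Brody hyperbolic.
- The pairs $(\mathcal F,p)$ with $p$ singular for $\mathcal F$ form an irreducible variety of the same dimension as the space of foliations. Every invertible linear part occurs at $p$. So each nontrivial integer relation among the eigenvalues holds only for a null set of foliations.
- On $\mathbb P^3$, the foliations with an invariant surface of bounded degree form an algebraic subset. It is proper, because in every degree $d\geq2$ there are foliations with all leaves dense [LR].

If $\mathcal A=\emptyset$, Theorem C applies with $K=X^*$. Otherwise the proof of Theorem A gives a minimal set in which disk leaves are residual. The two alternatives exclude each other, because a disk leaf has $\operatorname{Vol}(z,R)\sim\pi e^R$. ∎
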